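\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\setlist{topsep=3pt,itemsep=4pt}

\def \Z {{\mathbb Z}}
\def \C {{\mathbb C}}
\def \PP {{\mathbb P}}
\def \kk {{\Bbbk}}
\def \calO {{\mathcal O}}
\def \calN {{\mathcal N}}
\def \calR {{\mathcal R}}
\def \fa {{\mathfrak a}}
\def \frakX {{\mathfrak X}}
\def \frakL {{\mathfrak L}}
\def \bfi {{\mathbf i}}
\def \bfj {{\mathbf j}}
\def \bft {{\mathbf t}}
\def \bmu {{\boldsymbol\mu}}
\def \GL {\operatorname{GL}}
\def \tH {\widetilde H}

\begin{document}

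\title{Borel-Weil-Bott for Schubert varieties?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cohomology of line bundles on Schubert and Bott-Samelson
varieties of type $A$ is as complicated as the homology of arbitrary simplicial
complexes, already in characteristic zero. Up to a shift in degree, the reduced
homology of any finite simplicial complex is a weight space in the cohomology of
a line bundle on a Schubert variety, and it is the entire cohomology of a line
bundle on a Bott-Samelson resolution of a flag variety. For the independence
complex of a graph, both constructions have size polynomial in the graph. It
follows that the vanishing problem for line bundles on Bott-Samelson varieties
is PSPACE-hard. Under standard complexity assumptions, it also follows that the
individual cohomology groups on Schubert varieties have no combinatorial
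character formula, even with signs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}
\label{sec:overview}

Let $\kk$ be an algebraically closed field and let $G=\GL_N(\kk)$. Let $B$ be
the group of upper triangular matrices in $G$ and $T$ the diagonal torus. We
identify the weights of $T$ with $\Z^N$, whose standard basis we denote by
$\varepsilon_1,\dots,\varepsilon_N$, and we identify the Weyl group with the
group $S_N$ of permutation matrices. The weight $\mu$ subspace of a $T$-module
$M$ is written $M_\mu$. Each weight $\lambda$ gives a line bundle
$L_\lambda=G\times_B\kk_{-\lambda}$ on the flag variety $G/B$.

When $\kk=\C$, the Borel-Weil-Bott theorem \cite{bott} determines the cohomology
of $L_\lambda$ completely. At most one cohomology group is non-zero, its degree
is found by sorting a list of $N$ integers, and its weight multiplicities count
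tableaux. This paper is about what remains of these statements for two closely
related classes of varieties.

The first class consists of the \textbf{Schubert varieties}
$X_w=\overline{BwB/B}$, for $w\in S_N$. For the second, let $s_i$ be the $i$th
simple transposition and $P_i=B\cup Bs_iB$. A word $\bfi=(i_1,\dots,i_\ell)$ and
a sequence of weights $\bmu=(\mu_1,\dots,\mu_\ell)$ determine the
\textbf{Bott-Samelson variety} and the line bundle
\[
 Z_\bfi=P_{i_1}\times_B\cdots\times_BP_{i_\ell}/B,\qquad
 L_\bmu=(P_{i_1}\times\cdots\times P_{i_\ell})\times_{B^\ell}
 \kk_{-\mu_1,\dots,-\mu_\ell}.
\]
If $\bfi$ is a reduced word for $w$, then multiplication gives a $B$-equivariant
map $\pi\colon Z_\bfi\to X_w$ such that
\begin{equation}\label{rational}
 \pi_*\calO_{Z_\bfi}=\calO_{X_w}\quad\text{and}\quad
 R^q\pi_*\calO_{Z_\bfi}=0\ \text{ for } q>0;
\end{equation}
see \cite[\S3.4]{brion-kumar}. In particular,
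$H^i(X_w,L_\lambda)=H^i(Z_\bfi,L_{0,\dots,0,\lambda})$.

For dominant weights the situation is as good as on the flag variety. The higher
cohomology vanishes, the character of the space of sections is given by
Demazure's formula, and there are combinatorial bases
\cite{demazure,brion-kumar,LLM}. For other weights only partial results are
known. Balaji, Kannan, and Subrahmanyam \cite{BKS}, and later Kannan
\cite{kannan}, studied the lowest and highest degrees in which
$H^i(X_w,L_\lambda)$ is non-zero when $\lambda$ is far from the walls of a Weyl
chamber. Lauritzen and Thomsen \cite{lauritzen-thomsen} and Pasquier
\cite{pasquier} gave sufficient conditions for $H^i(Z_\bfi,L_\bmu)$ to vanish.

One reason to hope for a complete answer comes from Bott's proposal to obtain
bases from the action of a big torus. Grossberg and Karshon
\cite{grossberg-karshon} deformed $Z_\bfi$ to a toric variety, the Bott tower.
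There, \emph{every} cohomology group of \emph{every} line bundle splits into
one dimensional weight spaces, which are indexed by explicit sets of lattice
points (see also \cite{pasquier}). As a result, the equivariant Euler
characteristic of $L_\bmu$ is a signed count of the lattice points in a twisted
cube. Karshon and Yang \cite{karshon-yang} placed this deformation in a
torus-equivariant family. Assuming a conjectural vanishing of higher cohomology,
they used the family to transfer the splitting of the space of sections from the
Bott tower to $Z_\bfi$. It is natural to ask whether, more generally, some rule
selects the lattice points that account for $H^i(Z_\bfi,L_\bmu)$, or at least
decides whether this group is zero.

We show that these cohomology groups are universal, and that this obstructs any
such rule. The \textbf{independence complex} $I(\Gamma)$ of a finite simple
graph $\Gamma$ is the simplicial complex whose faces are the sets of pairwise
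non-adjacent vertices. Every finite simplicial complex is homeomorphic to one of
these.\footnote{The barycentric subdivision of $\Delta$ is $I(\Gamma)$, where
the vertices of $\Gamma$ are the non-empty faces of $\Delta$ and two faces are
adjacent when neither contains the other.} Suppose that $\Gamma$ has $n$
vertices and $m$ edges. In Theorem~\ref{t:schubert} we find a Schubert variety
of $\GL_{14m+4n}$ and an integer $c$ such that
\begin{equation}\label{intro1}
 H^i(X_w,L_\lambda)_\mu\ \cong\ \tH_{c-i}(I(\Gamma);\kk)
 \qquad\text{for all } i.
\end{equation}
This holds for \emph{every} $\lambda$ that is deep inside a certain Weyl
chamber, with a weight $\mu$ that depends on $\lambda$. In
Theorem~\ref{t:bott-samelson} we find a reduced word $\bfi$ for the longest
element of a larger symmetric group, and a line bundle on $Z_\bfi$, such that
\begin{equation}\label{intro2}
 H^i(Z_\bfi,L_\bmu)\ \cong\ \tH_{c'-i}(I(\Gamma);\kk)
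 \qquad\text{for all } i.
\end{equation}
Here the left hand side is the whole cohomology group. All of these data are
independent of $\kk$ and can be computed from $\Gamma$ in polynomial time,
although $I(\Gamma)$ may have exponentially many faces.

Combining this with a theorem of Rudolph \cite{rudolph}, we deduce in
Corollary~\ref{c:hard} that it is PSPACE-hard to decide whether the left hand
sides of \eqref{intro1} and \eqref{intro2} vanish, for $\kk=\C$. Hence, under
standard complexity assumptions, their dimensions are not given by counting
tableaux, paths, or lattice points, with or without signs. In this sense the
answer to the question in the title is no. Hardness of sheaf cohomology was
known for arbitrary coherent sheaves on projective space, where already the
Euler characteristic is hard to compute \cite{burgisser-lotz}. In our setting
the Euler characteristic has a combinatorial formula, and the difficulty lies in
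separating the degrees.

In Section~\ref{sec:local} we identify the weight spaces that are near an
extremal weight with local cohomology on an affine patch of $X_w$.
Section~\ref{sec:graphs} contains the main construction. From a drawing of
$\Gamma$ in the plane we obtain a Schubert variety with a patch that is a
complete intersection of small determinants. In Section~\ref{sec:universal} we
prove \eqref{intro1}. We then show that any weight space can be made into the
entire cohomology of a line bundle, which gives \eqref{intro2}, and we draw the
consequences, including one for the families of Karshon and Yang.
Section~\ref{sec:examples} contains examples. Appendix~\ref{app:suspension}
contains a lemma on independence complexes.

\section{Cohomology near an extremal weight}
\label{sec:local}

This section applies to every Schubert variety. The method, which is to filter
by attracting cells, goes back to Kempf \cite{kempf}; see also Teleman
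\cite{teleman} and Wu \cite{wu}. We give the argument because we need an
explicit range of validity on a singular variety.

\subsection*{Patches and attracting cells}\

Let $U$ and $U^-$ be the groups of upper and lower unitriangular matrices. For
$x\in S_N$, the chart $\Omega_x=xU^-B/B$ is an affine space whose coordinates
are weight vectors for $T$, with roots as their weights. Over $\Omega_x$ the
bundle $L_\lambda$ has a nowhere vanishing section of weight $-x\lambda$.

Fix $S\in\Z^N$ with distinct entries, and view it as a one-parameter subgroup of
$T$. The \textbf{degree} of a weight $\mu$, or of a vector of that weight, is
$\langle S,\mu\rangle$. The attracting cell
\[
 C_x=\{\,y\in G/B\ \mid\ \lim_{t\to0}S(t)y=xB\,\}
\]
is the subspace of $\Omega_x$ on which the coordinates of positive degree
vanish. Fix $w\in S_N$. Let $R_x=\kk[X_w\cap\Omega_x]$, and let
$\fa_x\subseteq R_x$ be the ideal generated by the elements of positive degree.
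The local cohomology $H^i_{\fa_x}(R_x)$ is graded by the weights of $T$.

\begin{Proposition}\label{p:local}
Let $v\in S_N$ and $\lambda,\nu\in\Z^N$. Suppose that
\begin{equation}\label{gap}
 \langle S,\nu-v\lambda\rangle>\langle S,-x\lambda\rangle
 \qquad\text{for all } x\in S_N \text{ other than } v .
\end{equation}
Then $H^i(X_w,L_\lambda)_{\nu-v\lambda}\cong H^i_{\fa_v}(R_v)_\nu$ for all $i$.
\end{Proposition}

The proof uses the following bound.

\begin{Lemma}\label{l:bound}
For all $x$ and $i$, every weight of $H^i_{\fa_x}(R_x)$ has degree at most zero.
\end{Lemma}

\begin{proof}
Choose a reduced word $\bfi$ for $w$. By \eqref{rational}, the module in
question is the cohomology of $\calO_{Z_\bfi}$ with supports in the locally
closed set $\pi^{-1}(C_x)$. The smooth projective variety $Z_\bfi$ embeds
equivariantly in a power of $G/B$, so $S$ has finitely many fixed points on it.
By \cite{BB1,BB2}, their attracting cells can be ordered so that the union of
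each initial segment is closed. Moreover, each cell $C$ is isomorphic to a
representation of $\kk^\times$ with positive weights, and its normal bundle $E$
has negative weights at the fixed point.

The set $\pi^{-1}(C_x)$ is a union of such cells. By the long exact sequences
for cohomology with supports, it is enough to prove the bound for
$H^*_C(\calO_{Z_\bfi})$. Because $C$ is smooth and affine, this is concentrated
in the codimension of $C$, where it has an exhaustive increasing filtration with
quotients
\[
 \Gamma\big(C,\ \det E\otimes(\operatorname{Sym}^kE^*)^*\big),\qquad k\ge0.
\]
The functions on $C$, and the fibres of these bundles at the fixed point, have
only non-positive degrees. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:local}]
The cohomology of $L_\lambda|_{X_w}$ with supports in $C_x\cap X_w$ can be
computed in $\Omega_x$, and it equals
$H^*_{\fa_x}(R_x)\otimes\kk_{-x\lambda}$. By Lemma~\ref{l:bound}, its weights
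have degree at most $\langle S,-x\lambda\rangle$. Order the cells $C_x$ so that
the unions of initial segments are closed, and consider the resulting
$T$-equivariant long exact sequences. By \eqref{gap}, only the cell $C_v$
contributes to the weight $\nu-v\lambda$.
\end{proof}

\begin{Remark}\label{rk:hull}
The same sequences show that every weight of $H^*(X_w,L_\lambda)$ has degree at
most $\max_x\langle S,-x\lambda\rangle$. This holds for every $S$ with distinct
entries, so all the weights lie in the convex hull of the permutations of
$-\lambda$. We use this in Proposition~\ref{p:extract}.
\end{Remark}

\section{Schubert varieties from graphs}
\label{sec:graphs}

Fix a simple graph $\Gamma$ with vertices $1,\dots,n$, where $n\ge1$, and edges
$\gamma_1,\dots,\gamma_m$. We first replace it by a graph whose edges are
horizontal and vertical segments.

\begin{Construction}\label{con:drawing}
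The \textbf{active vertices} are the following points of $\Z^2$: the points
$(0,i)$ for $1\le i\le n$, and the points $(3k-2,i)$, $(3k-1,i)$, $(3k,i)$
whenever $i\in\gamma_k$. The \textbf{inactive vertices} are $(-1,i)$ and
$(3m+1,i)$ for $1\le i\le n$. On each horizontal line, join consecutive vertices
by an edge. For each $\gamma_k=\{i,j\}$, join $(3k,i)$ to $(3k,j)$ by a single
vertical edge. Let $\widehat\Gamma$ be the resulting graph, and let $\Gamma'$ be
the subgraph induced on the active vertices.
\end{Construction}

Edges may cross, but no edge has a vertex in its interior. Each active vertex
$p$ meets two horizontal edges of $\widehat\Gamma$ and at most one vertical
edge; we write $d_p\in\{2,3\}$ for its valence. The graph $\widehat\Gamma$ has
$7m+2n$ edges, and we set
\[
 N=14m+4n .
\]
Apply Lemma~\ref{l:suspension} successively to the $2m$ pairs
$(3k-2,i),(3k-1,i)$ in $\Gamma'$. This contracts each horizontal line to one
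vertex and leaves the graph $\Gamma$. Hence
\begin{equation}\label{suspend}
 I(\Gamma')\simeq\Sigma^{2m}I(\Gamma).
\end{equation}
For the rest of this section, ``vertex'' and ``edge'' refer to
$\widehat\Gamma$.

\begin{Theorem}\label{t:patch}
There exist $v\le w$ in $S_N$ and a $T$-equivariant isomorphism
\[
 \kk[X_w\cap\Omega_v]\ \cong\ A/(f_p\mid p\text{ active}),
\]
where $A$ is a polynomial ring, with the following properties.
\begin{enumerate}
\item[(a)] The indices $1,\dots,N$ are partitioned into pairs $\{P_e,Q_e\}$, one
for each edge $e$. Each variable of $A$ has weight
$\varepsilon_P-\varepsilon_Q$ for some $P\ne Q$, and different variables give
different sets $\{P,Q\}$. For each edge $e$ there is a variable $z_e$ of weight
$\beta_e:=\varepsilon_{P_e}-\varepsilon_{Q_e}$.
\item[(b)] The $f_p$ form a regular sequence of weight vectors. Each $f_p$
equals $\prod_{e\ni p}z_e$ plus a linear combination of monomials, each of which
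involves a variable that is not one of the $z_e$.
\item[(c)] The permutations $v$ and $w$, the pairs, and the weights of the
variables are independent of $\kk$ and can be computed from $\Gamma$ in
polynomial time.
\end{enumerate}
\end{Theorem}

We prove Theorem~\ref{t:patch} after three lemmas.

\subsection*{Thickening the edges}\

Let $\delta=1/(10(3m+n+1))$ and $\epsilon=\delta/5$. We move each vertex
$p=(a,b)$ to the nearby point
\[
 (x_p,y_p)=(a+\delta b,\ b+\delta a).
\]
Then the $x$-coordinates of distinct vertices differ by at least $5\epsilon$,
and so do the $y$-coordinates. When we speak of the lattice lines through a
vertex, we refer to its original position. Orient each edge rightwards or
upwards. An edge $e$ from $s$ to $t$ satisfies $x_s<x_t$ and $y_s<y_t$. We
attach to it the rectangle
\[
 D_e=[x_s-g,\,x_t+g]\times[y_s-h,\,y_t+h],\qquad
 (g,h)=\begin{cases}(2\epsilon,\epsilon)&\text{if $e$ is horizontal,}\\
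 (\epsilon,2\epsilon)&\text{if $e$ is vertical.}\end{cases}
\]
Let $P_e$ be the northwest corner of $D_e$ and $Q_e$ its southeast corner. We
call these $N$ points the \textbf{dots}. Let $\calR=\bigcup_eD_e$. Each $D_e$ is
within distance less than $1/4$ of the original segment $e$, so $\calR$ contains
no point of $(\frac12+\Z)^2$. If a point $P$ is northwest of a point $Q$, we
write $[P,Q]$ for the closed rectangle with these corners.

\begin{Lemma}\label{l:rectangles}\
\begin{enumerate}
\item[(a)] No two of the dots and vertices share an $x$-coordinate or a
$y$-coordinate. If $e\ne f$, then $P_e,Q_e\notin D_f$.
\item[(b)] If $P$ and $Q$ are distinct dots and $[P,Q]\subseteq\calR$, then
$P=P_e$ and $Q=Q_f$ for some edges $e,f$. Any vertex in this rectangle is an
endpoint of both $e$ and $f$.
\item[(c)] Let $p$ be an active vertex. Then $[P_e,Q_f]\subseteq\calR$ for all
ordered pairs $(e,f)$ of edges at $p$, with no exception if $d_p=2$, and with
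exactly one exception, in which $e\ne f$, if $d_p=3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The passage from a drawing to its rectangles commutes with the half-turn about
the origin and with the reflection $(x,y)\mapsto(y,x)$. Both of these exchange
the dots $P_e$ with the dots $Q_e$, and the second exchanges horizontal with
vertical edges. In (a) and (b) we use only that no edge has a vertex in its
interior, so we may use these symmetries.

(a) The $x$-coordinate of a dot is $x_p\pm\epsilon$ or $x_p\pm2\epsilon$ for an
endpoint $p$ of its edge. This number determines $p$ and the direction in which
the edge leaves $p$, so it determines the dot. This gives the first claim. For
the second, it is enough to consider $P_e=(x_s-2\epsilon,y_t+\epsilon)$ for a
horizontal edge $e$ from $s$ to $t$. If $P_e\in D_f$, then $f$ passes at
distance less than $1/2$ from $s$, so $s$ is an endpoint of $f$. If $f$ ends at
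$s$, then $D_f$ lies in the half-plane $y\le y_s+2\epsilon$, which misses $P_e$.
If $f\ne e$ starts at $s$, then $f$ is vertical and $D_f$ lies in the half-plane
$x\ge x_s-\epsilon$, which also misses $P_e$.

(b) By (a), the set $\calR$ coincides with $D_e$ near $P_e$ and near $Q_e$. So
$Q_e$ is not the northwest corner of a rectangle in $\calR$, and $P_e$ is not
the southeast corner of one. This gives the first claim.

Now let $e$ go from $s$ to $t$, and let $p$ be a vertex southeast of $P_e$ with
$[P_e,p]\subseteq\calR$. Then $x_s\le x_p$ and $y_p\le y_t$. Because $[P_e,p]$
contains no point of $(\frac12+\Z)^2$, the vertex $p$ is on the horizontal
lattice line of $t$ or on the vertical lattice line of $s$. In the first case,
the two inequalities say that $p$ is weakly to the left of $t$ and weakly to the
right of $s$ in the original drawing. So $p$ lies on $e$, and hence is an
endpoint of $e$. In the second case, $p$ is weakly above $s$ and weakly below
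$t$, with the same conclusion. The claim about $f$ follows by the half-turn.

(c) For $e=f$ the rectangle is $D_e$. Suppose that $e$ ends at $p$ and $f$
starts at $p$. The part of $[P_e,Q_f]$ with $x\le x_p$ lies in $D_e$, and the
rest lies in $D_f$. The part of $[P_f,Q_e]$ with $y\le y_p$ lies in $D_e$, and
the rest lies in $D_f$. (These inclusions hold because the margins are at most
$2\epsilon$, while the coordinates of distinct vertices differ by at least
$5\epsilon$.) This settles the case $d_p=2$.

If $d_p=3$, then by the half-turn we may assume that a horizontal edge $e$ and a
vertical edge $f$ both start at $p$. The part of $[P_e,Q_f]$ with $y\ge y_p$
lies in $D_e$, and the part with $x\ge x_p$ lies in $D_f$. What remains is a
square of side $2\epsilon$, which lies in the rectangle of the edge that ends at
$p$. On the other hand, $[P_f,Q_e]$ contains a point of $(\frac12+\Z)^2$. This
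is the exception.
\end{proof}

\subsection*{Rank conditions}\

Let the horizontal lines through the dots, from top to bottom, index the rows of
an $N\times N$ matrix. Let the vertical lines through the dots, from left to
right, index the columns. Let $v$ be the permutation matrix whose $1$s are at
the dots. We identify each dot with the number of its row.

Each point of $\Omega_v$ has a unique representative in $vU^-$. This matrix has
$1$s at the dots, zeros to the right of each $1$, and a free entry $z_{PQ}$ in
the column of $P$ and the row of $Q$ whenever the dot $P$ is to the left of the
dot $Q$. The function $z_{PQ}$ has weight $\varepsilon_P-\varepsilon_Q$. Let
$\calN\subseteq\Omega_v$ be the subspace on which $z_{PQ}=0$ unless $P$ is
northwest of $Q$. By \cite[Lemma~A.4]{kazhdan-lusztig}, for every closed
$B$-stable subvariety $X\subseteq G/B$, multiplication gives a $T$-equivariant
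isomorphism
\begin{equation}\label{KL}
 (U\cap vU^-v^{-1})\times(X\cap\calN)\ \xrightarrow{\ \cong\ }\ X\cap\Omega_v .
\end{equation}
The first factor is an affine space. It has one coordinate, of weight
$\varepsilon_P-\varepsilon_Q$, for each pair of dots with $P$ southwest of $Q$.

We call a coordinate $z_{PQ}$ on $\calN$ \textbf{inner} if
$[P,Q]\subseteq\calR$, and \textbf{outer} otherwise. For edges $e,f$ with a
common endpoint, let $z_{ef}$ be $z_{P_eQ_f}$ if this coordinate is inner, and
zero if it is outer. Write $z_e=z_{ee}$. For an active vertex $p$, set
\[
 f_p=\det\,(z_{ef})_{e,f\ni p}.
\]
By Lemma~\ref{l:rectangles}(c), for a suitable numbering of the edges at $p$,
the polynomial $f_p$ is
\begin{equation}\label{dets}
 z_1z_2-z_{12}z_{21}\qquad\text{or}\qquad
 z_1z_2z_3-z_3z_{12}z_{21}-z_2z_{13}z_{31}+z_{12}z_{23}z_{31}.
\end{equation}
Two different edges have at most one common endpoint, so each off-diagonal
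variable occurs in only one $f_p$.

Call a point $q$ of the plane \textbf{generic} if it is on none of the row or
column lines. For such a point, let $r_q(g)$ be the rank of the submatrix of $g$
that lies southwest of $q$. It depends only on the double coset $BgB$.

\begin{Construction}\label{con:X}
Let $X\subseteq G/B$ be the closed $B$-stable subset, with its reduced
structure, that is defined by
\begin{align}
 r_q(g)&\le r_q(v)&&\text{for all generic points } q\notin\calR,\label{holes}\\
 r_p(g)&\le r_p(v)+d_p-1&&\text{for all active vertices } p.\label{vertices}
\end{align}
\end{Construction}

\begin{Lemma}\label{l:equations}
The set $X\cap\calN$ is the common zero set of the outer coordinates and the
polynomials $f_p$.
\end{Lemma}

\begin{proof}
Let $g\in\calN$ and let $q$ be generic. The rows and columns of the dots
southwest of $q$ form a square block of size $r_q(v)$, which is unitriangular
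after reordering. Let $M_q$ be the Schur complement of this block in the
submatrix southwest of $q$, so that
\[
 r_q(g)=r_q(v)+\operatorname{rank}M_q .
\]
The columns of $M_q$ are indexed by the dots $P$ northwest of $q$, and its rows
by the dots $Q$ southeast of $q$. The corresponding entry has the form
\begin{equation}\label{schur}
 z_{PQ}+\sum\pm\,z_{PR_1}z_{R_1R_2}\cdots z_{R_kQ},
\end{equation}
where $k\ge1$ and each of the dots $P,R_1,\dots,R_k,Q$ is northwest of the next.
By Lemma~\ref{l:rectangles}(b), two consecutive factors in such a product cannot
both be inner. So each product has an outer factor whose rectangle is narrower
than $[P,Q]$.

Suppose that \eqref{holes} holds, and let $z_{PQ}$ be outer. Because $\calR$ is
closed, there is a generic point $q\notin\calR$ in the interior of $[P,Q]$. Then
$M_q=0$, so \eqref{schur} vanishes. By induction on the width of $[P,Q]$, we get
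$z_{PQ}=0$.

Conversely, suppose that the outer coordinates vanish. Then \eqref{schur}
reduces to $z_{PQ}$. For $q\notin\calR$ all the entries of $M_q$ are outer, so
\eqref{holes} holds. For an active vertex $p$, Lemma~\ref{l:rectangles}(b) shows
that $M_p$ vanishes outside the $d_p\times d_p$ submatrix with entries $z_{ef}$,
$e,f\ni p$. So \eqref{vertices} is equivalent to $f_p=0$.
\end{proof}

Let $A$ be the polynomial ring in the inner coordinates and the coordinates on
the first factor of \eqref{KL}.

\begin{Lemma}\label{l:prime}
The $f_p$ form a regular sequence in $A$ and generate a prime ideal.
\end{Lemma}

\begin{proof}
Let $A_0=\kk[z_e\mid e\text{ an edge}]$, and let $A_p$ be the polynomial ring
over $A_0$ in the off-diagonal variables at $p$. By \eqref{dets}, the part of
$f_p$ of highest degree in these variables is one monomial, with coefficient
$\pm1$. Therefore $A_p/(f_p)$ is a free $A_0$-module, and $f_p$ is a
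non-zero-divisor in $A'\otimes_{A_0}A_p$ for every $A_0$-algebra $A'$. Different
vertices have disjoint sets of off-diagonal variables. It follows that the
sequence is regular, and that $A/(f_p\mid p\text{ active})$ is a polynomial ring
over the tensor product $\overline A$ of the $A_0$-algebras $A_p/(f_p)$.

Let $\mathbb K$ be an algebraic closure of the fraction field of $A_0$. Being
free over $A_0$, the ring $\overline A$ embeds in
$\mathbb K\otimes_{A_0}\overline A$. Over $\mathbb K$, each polynomial in
\eqref{dets} has a non-zero constant term, and it has degree one in some
variable ($z_{21}$, respectively $z_{23}$) whose coefficient is a monomial. So
it is irreducible. Thus $\mathbb K\otimes_{A_0}\overline A$ is a tensor product
of domains over an algebraically closed field, and hence is a domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:patch}]
By \eqref{KL} and Lemmas~\ref{l:equations} and~\ref{l:prime}, the variety
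$X\cap\Omega_v$ is irreducible, with coordinate ring
$A/(f_p\mid p\text{ active})$. Its closure is an irreducible component of $X$.
This component is $B$-stable, so it is a Schubert variety $X_w$, and
$X_w\cap\Omega_v=X\cap\Omega_v$. Properties (a) and (b) follow from the
description of the coordinates, from \eqref{dets}, and from Lemma~\ref{l:prime}.

For (c), only the computation of $w$ needs an argument. If $u\ge v$ in the
Bruhat order and $u$ satisfies \eqref{holes} and \eqref{vertices}, then $X_u$
lies in $X$ and meets $\Omega_v$, so $u\le w$. Thus the permutations $u\ge v$
that satisfy these inequalities form the interval $[v,w]$. Whether a generic
point lies in $\calR$ depends only on its position relative to the row and
column lines, so there are $O(N^2)$ inequalities. Starting at $v$, multiply by
transpositions that increase the length and preserve the inequalities, for as
long as this is possible. We reach $w$ in at most $\binom N2$ steps.
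\end{proof}

\section{Universality}
\label{sec:universal}

\subsection*{Schubert varieties}\

\begin{Theorem}\label{t:schubert}
Let $\Gamma$ be a simple graph with $n\ge1$ vertices and $m$ edges, and let
$N=14m+4n$. There exist permutations $v,w\in S_N$, a weight $\nu$, an integer
$c$, and a Weyl chamber, with the following property. For every weight $\lambda$
in this chamber whose entries differ pairwise by at least $N^3$,
\[
 H^i(X_w,L_\lambda)_{\nu-v\lambda}\ \cong\ \tH_{c-i}(I(\Gamma);\kk)
 \qquad\text{for all } i\in\Z .
\]
These data are independent of $\kk$ and can be computed from $\Gamma$ in
polynomial time.
\end{Theorem}

\begin{proof}
Take $v$, $w$, $A$, and $f_p$ from Theorem~\ref{t:patch}. Number the edges of
$\widehat\Gamma$ by $e=1,\dots,N/2$, and define $S,S^0\in\Z^N$ by
\[
 S_{P_e}=2e-1,\qquad S_{Q_e}=2e,\qquad S^0_{P_e}=S^0_{Q_e}=e .
\]
The variables $z_e$ have $S$-degree $-1$ and $S^0$-degree zero. For every other
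variable of $A$, the two degrees are non-zero and have the same sign. Let
$a_1,\dots,a_d$ be the variables of positive degree, and let $\kappa$ be the sum
of their weights. The images of these variables generate $\fa_v$. Set
\[
 \nu=\sum_e\beta_e-\kappa,\qquad c=d-2m-1 .
\]

We first compute $H^*_{\fa_v}(R_v)_\nu$, by a Koszul argument of the kind that
is used for Hochster's formula \cite{hochster}. The local cohomology of $A$
along $(a_1,\dots,a_d)$ is concentrated in cohomological degree $d$. There it is
a module $M$ with a basis of elements $\xi/(a_1\cdots a_d)$, where $\xi$ runs
over the monomials in $a_1^{-1},\dots,a_d^{-1}$ and the remaining variables.
Each $a_j$ annihilates $1/(a_1\cdots a_d)$. Because the $f_p$ form a regular
sequence, their Koszul complex resolves $R_v$ over $A$. So
$H^{d-k}_{\fa_v}(R_v)$ is the $k$th homology of the Koszul complex of the $f_p$
with coefficients in $M$.

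This complex has a basis of elements $\theta_F\otimes\xi/(a_1\cdots a_d)$. Here
$F$ is a set of active vertices, and $\theta_F$ has homological degree $|F|$ and
weight $\sum_e|F\cap e|\,\beta_e$. Suppose that such an element has weight
$\nu$. Then $\xi$ has $S^0$-degree zero, so it involves only the variables
$z_e$. Because the $\beta_e$ are linearly independent,
\[
 \xi=\prod_ez_e^{\,1-|F\cap e|}.
\]
This is a monomial exactly if $|F\cap e|\le1$ for all $e$, that is, exactly if
$F$ is independent in $\Gamma'$. Thus the part of weight $\nu$ has one basis
element $[F]$ for each face $F$ of $I(\Gamma')$, including the empty face.

Each monomial of $f_p$ other than $\prod_{e\ni p}z_e$ has $S^0$-degree zero and
involves a variable of non-zero $S^0$-degree. So it is divisible by some $a_j$,
and it annihilates the elements $\xi/(a_1\cdots a_d)$ that we just found. The
Koszul differential is therefore
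$[F]\mapsto\sum_{p\in F}\pm[F\smallsetminus\{p\}]$, with the usual alternating
signs. This is the augmented simplicial chain complex of $I(\Gamma')$. Using
\eqref{suspend}, we obtain
\[
 H^i_{\fa_v}(R_v)_\nu\ \cong\ \tH_{d-i-1}(I(\Gamma');\kk)
 \ \cong\ \tH_{c-i}(I(\Gamma);\kk).
\]

It remains to check \eqref{gap}. Take the Weyl chamber that contains $-v^{-1}S$.
For $\lambda$ as in the statement, the entries of $-v\lambda$ are in the same
order as those of $S$. If $x\ne v$, we can sort $-x\lambda$ into $-v\lambda$ by
one or more transpositions, each of which increases the $S$-degree by at least
$N^3$. On the other hand, $S$ is a permutation of $(1,\dots,N)$ and different
variables correspond to different pairs of indices, so
\[
 \langle S,\nu\rangle\ \ge\ -\sum_{1\le j<k\le N}(k-j)\ >\ -N^3 .
\]
This gives \eqref{gap}, and Proposition~\ref{p:local} completes the proof.
\end{proof}

\subsection*{Extracting a weight space}\

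We now show that a single weight space can be realized as the entire cohomology
of a line bundle. The tool is a case of Bott's formula \cite{bott} for twisted
differential forms on projective space, which holds in every characteristic: for
$K\ge1$ and $|j|\le K$,
\begin{equation}\label{bott formula}
 H^q\big(\PP^{2K},\Omega^K(j)\big)=
 \begin{cases}\kk&\text{if $j=0$ and $q=K$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In the first case $\GL_{2K+1}$ acts trivially. We use \eqref{bott formula} to
test the coordinates of a weight one at a time.

\begin{Proposition}\label{p:extract}
Let $w\in S_N$ be different from the identity, and let $\lambda,\mu\in\Z^N$. Let
$K$ be a positive integer with $K\ge\max_k|\lambda_k|+\max_k|\mu_k|$, and let
$N'=(2K+1)N$. Then there exist a reduced word $\bfi$ for the longest element of
$S_{N'}$ and a sequence $\bmu$ of weights of $\GL_{N'}$ such that
\[
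 H^{i+KN}(Z_\bfi,L_\bmu)\ \cong\ H^i(X_w,L_\lambda)_\mu
 \qquad\text{for all } i\in\Z .
\]
The word and the weights are independent of $\kk$ and can be computed in time
polynomial in $N'$. The entries of the weights have absolute value at most $2K$.
\end{Proposition}

\begin{proof}
We work in $\GL_{N'}$, and we build the word by adding letters on the left.
Suppose that a word with weights has the $B$-modules $M^q$ as its cohomology
groups. Put in front of it a word $\bfj$ with weights $(0,\dots,0,\theta)$. The
projection to $Z_\bfj$ gives a spectral sequence, with terms
\begin{equation}\label{leray}
 H^r\big(Z_\bfj,\ \mathcal V(M^q\otimes\kk_{-\theta})\big),
\end{equation}
that converges to the new cohomology. Here $\mathcal V(\cdot)$ denotes the
associated vector bundle. If $\bfj$ permutes only the coordinates in an interval
$J$, then, as a $T$-module, \eqref{leray} depends only on the actions of $T$ and
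$B\cap\GL(J)$ on $M^q$. We also have $H^*(Z_\bfj,\calO)=\kk$. Consequently,
\begin{equation}\label{idle}
\begin{minipage}{5in}
if $\theta=0$ and all the weights of all the $M^q$ vanish on $J$, then adding
$\bfj$ does not change the cohomology as a $T$-module.
\end{minipage}
\end{equation}

For $k=N,N-1,\dots,0$ we construct a reduced word with weights that permutes
only the first $N+2K(N-k)$ coordinates, and whose cohomology in degree
$i+K(N-k)$ is
\begin{equation}\label{stage}
 \bigoplus_{\substack{\eta\in\Z^N\\ \eta_l=\mu_l\text{ for }l>k}}
 H^i(X_w,L_\lambda)_\eta,
\end{equation}
where $T$ acts on the summand $\eta$ by the weight
$(\eta_1,\dots,\eta_k,0,\dots,0)$. For $k=N$, take a reduced word for $w$ with
weights $(0,\dots,0,\lambda)$. We pass from $k$ to $k-1$ in two steps. It is
convenient to think of a word as a wiring diagram, read from right to left. The
word is reduced exactly if no two wires cross twice.

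First, take the first $2K$ wires beyond the position $N+2K(N-k)$. These have not
yet been used. Move them to the positions $k+1,\dots,k+2K$, keeping their order,
by crossing each of them once over each of the wires in the positions
$k+1,\dots,N+2K(N-k)$. Give all these letters the weight zero. By \eqref{idle},
the cohomology does not change.

Second, let $J=\{k,\dots,k+2K\}$. Add a reduced word $\bfj$ for the permutation
that reverses $J$, with
\[
 \theta=(\mu_k-K)\,\varepsilon_k+\varepsilon_{k+1}+\dots+\varepsilon_{k+K}.
\]
Every crossing in these two steps involves one of the $2K$ new wires, and no
pair crosses twice, so the word is still reduced.

Every root of $\GL(J)$ has a non-zero coordinate in a position greater than $k$,
while the weights of \eqref{stage} vanish in all such positions. So
$U\cap\GL(J)$ acts trivially on \eqref{stage}, and the bundle in \eqref{leray}
is a direct sum of line bundles. By \eqref{rational}, we may compute their
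cohomology on the flag variety of $\GL(J)$. There the summand $\eta$ gives
copies of the line bundle of weight
\[
 (j-K,\ \underbrace{1,\dots,1}_{K},\ \underbrace{0,\dots,0}_{K}),
 \qquad\text{where } j=\mu_k-\eta_k .
\]
By Remark~\ref{rk:hull}, we have $|j|\le K$ whenever the summand is non-zero.
Project the flag variety to the space $\PP^{2K}$ of lines, and let $\mathcal Q$
be the tautological quotient bundle. On the fibres our line bundle has a
fundamental weight. So its higher direct images vanish, and its direct image is
\[
 \textstyle\bigwedge^K\mathcal Q^*\otimes\calO(j-K)=\Omega^K(j).
\]
By \eqref{bott formula}, the summands with $\eta_k\ne\mu_k$ disappear. Those
with $\eta_k=\mu_k$ move up by $K$ degrees, and their weights become zero on $J$.
The spectral sequence is concentrated in $r=K$, so we obtain \eqref{stage} for
$k-1$.

For $k=0$ the cohomology is $H^*(X_w,L_\lambda)_\mu$, shifted by $KN$, and it
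has weight zero. Finally, extend the word on the left to a reduced word for the
longest element, giving the new letters the weight zero, and apply \eqref{idle}.
\end{proof}

\begin{Theorem}\label{t:bott-samelson}
For every non-empty finite simple graph $\Gamma$, there exist a reduced word
$\bfi$ for the longest element of a symmetric group, a sequence of weights
$\bmu$, and an integer $c'$, such that
\[
 H^i(Z_\bfi,L_\bmu)\ \cong\ \tH_{c'-i}(I(\Gamma);\kk)
 \qquad\text{for all } i\in\Z .
\]
These data are independent of $\kk$, and they can be written down in unary in
time polynomial in the size of $\Gamma$.
\end{Theorem}

\begin{proof}
In Theorem~\ref{t:schubert} take $\lambda=-N^3v^{-1}S$ and $\mu=\nu-v\lambda$.
The entries of these weights are $O(N^4)$. Apply Proposition~\ref{p:extract}
with $K=O(N^4)$, and set $c'=c+KN$.
\end{proof}

\subsection*{No combinatorial formula}\

From now on in this section, $\kk=\C$. A function is in the class
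$\#\mathrm P$ if it counts objects of polynomial size that can be recognized in
polynomial time. This is the usual way to make the notion of a combinatorial
formula precise; see, for example, \cite{IPP}. It covers the usual counts of
tableaux, of paths, and of lattice points in explicitly given polytopes. A
formula with signs is a difference of two such functions.

\begin{Corollary}\label{c:hard}
The following problems for the groups $\GL_N(\C)$, with $N$ part of the input,
are $\mathrm{PSPACE}$-hard, even when all the integers are given in unary.
\begin{enumerate}
\item[(a)] Given $w$, $\lambda$, $\mu$, and $i$, decide whether
$H^i(X_w,L_\lambda)_\mu\ne0$.
\item[(b)] Given a reduced word $\bfi$ for the longest element, weights $\bmu$,
and $i$, decide whether $H^i(Z_\bfi,L_\bmu)\ne0$.
\end{enumerate}
In either case, the dimension of the space is not a $\#\mathrm P$ function
unless $\mathrm{NP}=\mathrm{PSPACE}$, and it is not a difference of two
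$\#\mathrm P$ functions unless $\mathrm P^{\#\mathrm P}=\mathrm{PSPACE}$.
\end{Corollary}

\begin{proof}
Rudolph \cite{rudolph}, building on work of Crichigno and Kohler
\cite{crichigno-kohler}, proved that the following problem is PSPACE-complete:
given a graph and an integer $k$, decide whether the $k$th homology of its
clique complex with complex coefficients is non-zero. The clique complex of a
graph is the independence complex of its complement. So
Theorems~\ref{t:schubert} and~\ref{t:bott-samelson} reduce this problem to (a)
and to (b) in polynomial time. For the last claim, note that the non-vanishing
of a $\#\mathrm P$ function is a problem in $\mathrm{NP}$, and the non-vanishing
of a difference of two such functions is a problem in
$\mathrm P^{\#\mathrm P}$.
\end{proof}

\begin{Remark}
The rank of the group grows in all of our constructions, so we make no claim
about any one fixed group. Also, the bundles in
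Theorem~\ref{t:bott-samelson} are not asserted to be pullbacks from $G/B$. We do
not know whether it is hard to decide the vanishing of an entire group
$H^i(X_w,L_\lambda)$.
\end{Remark}

\subsection*{The families of Karshon and Yang}\

Let $\frakL\to\frakX\to\C^\ell$ be the family that is attached in
\cite[\S3]{karshon-yang} to a word $(i_1,\dots,i_\ell)$ and the weights
$(0,\dots,0,\Lambda)$. Its fibre $X_\bft$ over $\bft=(t_1,\dots,t_\ell)$ is
defined in the same way as $Z_\bfi$, except that the $(k-1)$st copy of $B$ acts
on $P_{i_k}$ through a homomorphism $\psi_{t_k}\colon B\to B$. All that we need
is that $\psi_1$ is the identity and that $\psi_0$ is the projection onto $T$.
The conjecture in \cite{karshon-yang} is that $H^{\ge1}(\frakX,\frakL)=0$ when
$\Lambda$ is dominant. In fact, dominance does not prevent the fibres from
having universal cohomology.

\begin{Corollary}\label{c:families}
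Let $\Gamma$, $N$, and $c$ be as in Theorem~\ref{t:schubert}. There exist a
reduced word for the longest element $w_0$ of $S_{2N}$, a regular dominant
weight $\Lambda$, and a point $\bft$, such that $\tH_{c-i}(I(\Gamma);\C)$ is a
direct summand of $H^i(X_\bft,\frakL|_{X_\bft})$ for every $i$. In particular,
$H^{\ge1}(\frakX,\frakL)$ need not vanish.
\end{Corollary}

\begin{proof}
Take $w$ and $\lambda$ from Theorem~\ref{t:schubert}. Extend $\lambda$ to a
weight of $\GL_{2N}$ by appending $N$ strictly decreasing entries that are
smaller than all the others. Then $\lambda=u\Lambda$, with $u\in S_N$ and
$\Lambda$ regular dominant. Let $w'=w^{-1}w_0$, and let $w_N$ be the longest
element of $S_N$. In the Bruhat order $w'\ge w_Nw_0$, and $w_Nw_0\ge w_N\ge u$
because $w_Nw_0$ is decreasing on $\{1,\dots,N\}$. So $uB\in X_{w'}$. Since
$L_\Lambda$ is globally generated, $-\lambda$ is a weight of
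$V:=H^0(X_{w'},L_\Lambda)$.

Concatenate reduced words for $w$ and for $w'$. Let $t_k=0$ at the first letter
of the second word, and let $t_k=1$ elsewhere. Then $X_\bft$ is a bundle over the
Bott-Samelson variety of $w$, whose fibre is that of $w'$ and whose structure
group $B$ acts through $T$. Because $\Lambda$ is dominant,
$H^{\ge1}(X_{w'},L_\Lambda)=0$; see \cite[Ch.~3]{brion-kumar}. Pushing forward
and using \eqref{rational}, we get
\[
 H^i(X_\bft,\frakL|_{X_\bft})\ \cong\
 \bigoplus_\eta H^i(X_w,L_\eta)\otimes V_{-\eta}.
\]
The term $\eta=\lambda$ gives the first claim. If $H^{\ge1}(\frakX,\frakL)$
vanished, then the Koszul resolution of a fibre would show that the higher
cohomology of every fibre vanishes. This is impossible when $I(\Gamma)$ has
reduced homology in two different degrees.
\end{proof}

\section{Examples}
\label{sec:examples}

We first follow the construction when $\Gamma$ is a single vertex. Then
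$\widehat\Gamma$ has one active vertex $p$ and two edges, which we number from
left to right, and $N=4$. From top to bottom the dots are $P_2,P_1,Q_2,Q_1$, and
from left to right they are $P_1,P_2,Q_1,Q_2$. So $v=2143$ in one-line notation,
and $\calN$ consists of the matrices
\[
 \begin{pmatrix}
 0&1&0&0\\ 1&0&0&0\\ z_{12}&z_2&0&1\\ z_1&z_{21}&1&0
 \end{pmatrix}.
\]
All four coordinates are inner. The only equation is $f_p=z_1z_2-z_{12}z_{21}$,
and $X_w$ is the singular Schubert divisor with $w=4231$. We have $S=(3,1,4,2)$,
and the only variable of positive degree is $z_{21}$. The Koszul complex in
weight $\nu$ is
\[
 \kk\cdot\theta_{\{p\}}\otimes\frac1{z_{21}}\ \xrightarrow{\ \cong\ }\
 \kk\cdot\frac{z_1z_2}{z_{21}} .
\]
This is the augmented chain complex of a point. In general, each active vertex
contributes one such determinant, and adjacent vertices share a diagonal entry.
The weight $\nu$ allows each diagonal entry to be used only once, and this is
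how independent sets appear.

For a second example, fix a finite non-empty set of primes, and let $k$ be their
product. Attach a disc to a circle by a map of degree $k$, and choose $\Gamma$
such that $I(\Gamma)$ triangulates the resulting space.
Theorem~\ref{t:bott-samelson} gives a line bundle on a Bott-Samelson resolution
of a flag variety that has no cohomology at all when the characteristic is zero
or lies outside the given set. In each of the given characteristics it has
exactly two non-zero cohomology groups. These are one dimensional and lie in
consecutive degrees.

\appendix
\section{A suspension lemma}
\label{app:suspension}

The following lemma was used to obtain \eqref{suspend}. It is a variant of
Csorba's result on subdividing an edge \cite{csorba}; we include a proof for
completeness.

\begin{Lemma}\label{l:suspension}
Let $u,a,b,u'$ be a path in a simple graph $\Theta$. Suppose that $a$ and $b$
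have valence two and that $u$ and $u'$ are distinct and not adjacent. Let
$\overline\Theta$ be obtained by deleting $a$ and $b$ and merging $u$ and $u'$
into one vertex $\bar u$. Then $I(\Theta)\simeq\Sigma I(\overline\Theta)$.
\end{Lemma}

\begin{proof}
Let $I_0$ be the independence complex of $\Theta$ with the four vertices of the
path deleted. Let $I_1\subseteq I_0$ consist of the faces that contain no
neighbour of $u$ or of $u'$. The independence complex of the path itself is an
arc $\alpha$ with consecutive vertices $a,u',u,b$. Every face of $I(\Theta)$ is
the union of a face $F$ of $I_0$ and a face of $\alpha$.

For each $F$ that contains a neighbour of $u'$ and no neighbour of $u$, remove
the faces $F\cup\{u\}$ and $F\cup\{u,b\}$. Every face that contains
$F\cup\{u\}$ has the form $F'\cup\{u\}$ or $F'\cup\{u,b\}$, where
$F'\supseteq F$ is of the same kind as $F$. So, if we proceed in order of
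decreasing $|F|$, each removal is an elementary collapse. In the same way,
remove $F\cup\{u'\}$ and $F\cup\{u',a\}$ for each $F$ that contains a neighbour
of $u$ and no neighbour of $u'$. What remains is the union of joins
\[
 (\partial\alpha*I_0)\ \cup\ (\alpha*I_1).
\]
On the other hand, $I(\overline\Theta)=I_0\cup(\bar u*I_1)$. Its suspension
$\partial\alpha*I(\overline\Theta)$ is the same union with $\alpha$ replaced by
the arc $a,\bar u,b$. These two spaces are homeomorphic.
\end{proof}

\end{document}
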